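\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dom}{\operatorname{dom}}

\title{Consistency of Function and Derivative Information:\\ Decidable in the Plane, Undecidable in Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A finite piece of information about a Lipschitz map on $\R^n$ consists of intervals that bound its values and convex polytopes that bound its Clarke subgradient, each on a rational box. It is consistent if some map satisfies it. Consistency was known to be decidable for $n=1$ and when the polytopes are hyper-rectangles. We show that it is undecidable, and in fact $\Pi^0_1$-complete, for every $n\geq 3$. This holds even without bounds on the values and when all polytopes have non-empty interior. For such polytopes the threshold is sharp: we give a decision procedure for $n=2$. We also show that the domain of Lipschitz maps nevertheless has, in every dimension, a basis with decidable consistency, obtained by shifting the rational parameters by one computable real. Finally, we deduce that no decidable test, such as the local consistency used for Dual PCF, characterises the step functions on dual numbers that approximate a Lipschitz map together with its derivative.
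\end{abstract}

\section{Introduction}

In the domain-theoretic approach to differential calculus, a real function and its derivative are computed together, each through a sequence of finite approximations. A pair of approximations is meaningful only if it is \emph{consistent}, that is, if one function fits both. The consistent pairs form a domain of Lipschitz maps~\cite{EL04,ELP13}, and a test for consistency is what turns this domain into a data type.

The same issue arises in automatic differentiation. In the language Dual PCF of Di Gianantonio, Edalat and Gutin~\cite{DEG23}, a program returns interval approximations to a value and to a directional derivative. Their correctness proof rests on \emph{local consistency}, which compares the two approximations along a single segment. It is natural to ask for an effective criterion that is exact. When does a finite amount of information on values and derivatives belong to an actual function?

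The derivative of a Lipschitz map on $\R^n$ is its Clarke subgradient, a compact convex set, so the finite approximations to it are convex polytopes. Edalat, Lieutier and Pattinson~\cite{ELP13} proved that consistency is decidable if the polytopes are replaced by hyper-rectangles. The resulting data type represents only the smallest hyper-rectangle around the subgradient, and thus loses the derivatives in oblique directions. To our knowledge, the problem for general polytopes has been open since that work in every dimension $n\geq2$.

Call a pair of approximations \emph{solid} if all the polytopes that occur as its values have non-empty interior. Solid pairs suffice to approximate every element of the domain. Our main result is the following.

\begin{theorem}\label{main}
Consistency of solid rational pairs on $\R^n$ is decidable if and only if $n\leq2$. For $n\geq3$, consistency is $\Pi^0_1$-complete, for solid pairs and for arbitrary pairs, even when no information on the values of the function is given.
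\end{theorem}

Thus no algorithm decides whether a piecewise constant polytope-valued field on $\R^3$ contains the gradient of a Lipschitz function. This does not rule out a data type for the true subgradient. We show that a suitable perturbation of the rational basis has decidable consistency in all dimensions (Theorem~\ref{basis}). One case is not settled here, namely planar pairs that are not solid.

Both halves of Theorem~\ref{main} use a duality with paths. A polytope of gradients assigns a cost to each displacement, and an inconsistency is exhibited by a path that is too cheap. In space, we make the cheap paths follow a counter machine. The difficulty is that a path can leave the computation at a price proportional to the size of its error, and arbitrarily small errors can change the outcome. We overcome this by making the reward for halting shrink as fast as the encoded counters. In the plane, cheap paths can spiral for arbitrarily long around closed curves and vertices. We replace each spiral by one linear inequality, and then bound the length of a shortest counterexample.

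\subsection{Related works}

The one-variable domain and its consistency test are due to Edalat and Lieutier~\cite{EL04}. The hyper-rectangular case is reduced to linear programming in~\cite{ELP13}, where piecewise linear witnesses are also constructed. For a general convex set of gradients, Edalat~\cite{E17} decided the case of a single triangle or convex quadrilateral. Languages based on these ideas are given in~\cite{DE13,DEG23}. The duality between gradient constraints and path costs is classical in Hamilton--Jacobi theory; see~\cite{FS05}.

The simulation of machines by three-dimensional flows goes back to Moore~\cite{Moo90} and, for piecewise constant flows, to Asarin, Maler and Pnueli~\cite{AMP95}. Those results concern exact trajectories. They do not apply directly here, because a Lipschitz function cannot separate a trajectory from its small perturbations, and perturbations are known to change reachability problems substantially~\cite{AB01}. Our machine is built with Bennett's history method~\cite{Ben73} and the prime encoding of Minsky~\cite{Min67} and Conway~\cite{Con72}. Reversible two-counter machines were shown to be universal by Morita~\cite{Mor96}. We give a direct construction because we also need the sum of the counters to be non-decreasing.

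In the plane, the use of the Jordan curve theorem and the acceleration of spirals come from reachability analysis~\cite{MP93,ASY07}, where paths carry no cost. The sliding argument in Lemma~\ref{onefree} is in the spirit of Mitchell and Papadimitriou's analysis of weighted regions~\cite{MP91}.

Section~\ref{prelim} fixes the definitions. Sections~\ref{counters} and~\ref{space} prove undecidability, and Section~\ref{plane} treats the plane. Section~\ref{effective} constructs the effective basis, and Section~\ref{dual} applies the results to dual numbers.

\section{Step functions and consistency}\label{prelim}

We follow~\cite{G03} for domain theory. Let $\mathbb{IR}$ be the domain of non-empty compact intervals and $\mathbf{C}\R^n$ that of non-empty compact convex subsets of $\R^n$. Both are ordered by reverse inclusion, with the whole space added as $\bot$. The single-step function $d\chi_O$ has value $d$ on the open set $O$ and $\bot$ elsewhere. A \emph{box} is a product of bounded non-degenerate intervals. A \emph{rational pair} consists of two step functions
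\[
f=\bigsqcup_i a_i\chi_{O_i}:\R^n\to\mathbb{IR},\qquad g=\bigsqcup_j b_j\chi_{O'_j}:\R^n\to\mathbf{C}\R^n,
\]
given by finitely many rational open boxes $O_i,O'_j$, rational intervals $a_i$ and rational polytopes $b_j$. We write $\dom g=\bigcup_jO'_j$. The pair is \emph{solid} if every value of $g$ has non-empty interior.

\begin{definition}
A \emph{witness} for $(f,g)$ is a map $h:\R^n\to\R$ such that $h(x)\in f(x)$ for all $x$, and $h$ is locally Lipschitz on $\dom g$ with Clarke subgradient $\partial h(x)\subset g(x)$. The pair is \emph{consistent} if it has a witness.
\end{definition}

Let $\sigma_b(v)=\max_{p\in b}p\cdot v$ be the support function of $b$. It is positively homogeneous and subadditive. By the mean value theorem for subgradients~\cite{Cla90}, $h$ is a witness if and only if
\begin{equation}\label{constraints}
h(x)\in a_i\quad(x\in O_i),\qquad h(y)-h(x)\leq\sigma_{b_j}(y-x)\quad(x,y\in O'_j).
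\end{equation}
The second condition also says that $h$ is Lipschitz on $O'_j$ with gradient in $b_j$ almost everywhere.

We use two classical results freely. A real-valued Lipschitz map on a subset of a metric space extends to the whole space with the same constant~\cite{McS34}. The first-order theory of the ordered field $\R$ is decidable~\cite{Tar51}.

\begin{proposition}\label{pi1}
Inconsistency of rational pairs is recursively enumerable.
\end{proposition}

\begin{proof}
Each finite set of instances of~(\ref{constraints}) at rational points is a linear program. It suffices to show that the pair is consistent if all these programs are feasible.

Two rational points in one component of $\dom g$ are linked by a chain of constraints, which bounds the difference of their values. If the component meets some $O_i$, this bounds the values themselves. Otherwise we may fix the value at one of its points. Compactness now gives a solution on the rational points of $\dom g$, and it extends to $\dom g$ by continuity. Outside $\dom g$, choose any $h(x)\in f(x)$.
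\end{proof}

\section{A reversible counter system}\label{counters}

A \emph{guard} in $\N^k$ is a product of sets of the form $\{c\}$ or $[c,\infty)$. A \emph{counter system} is a finite list of rules $(D_i,v_i)$, where the $D_i$ are pairwise disjoint guards, $v_i\in\Z^k$ and $D_i+v_i\subset\N^k$. Rule $i$ sends $z\in D_i$ to $z+v_i$. The system is \emph{reversible} if the images $D_i+v_i$ are pairwise disjoint.

In a \emph{two-counter system} the configurations are triples $(q,a,b)$, where $q$ is a state and each guard fixes $q$. Given such a system and a starting point $z_0$, it is $\Sigma^0_1$-complete to decide whether the run from $z_0$ ever uses rule~$1$~\cite{Min67}.

\begin{lemma}\label{machine}
The following problem is $\Sigma^0_1$-complete. We are given a reversible two-counter system in which no rule decreases $a+b$, an initial configuration that lies in no image, and a state $A_1$ such that no rule applies to any $(A_1,a,0)$. The question is whether the run \emph{halts}, meaning that it reaches some $(A_1,a,0)$.
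\end{lemma}

\begin{proof}
Start with a system $(D_i,v_i)_{1\leq i\leq m}$ and a point $z_0$. Add three coordinates $(u,w,w')$. Rule $i$ now also requires $u=w'=0$, and it sets $u=1$ and $w'=i$. Add four rules that leave the old coordinates unchanged:
\[
\begin{array}{ll}
(1,w,w')\mapsto(1,w-1,w'+m+1)\quad(w\geq1), & (1,0,w')\mapsto(2,0,w'),\\
(2,w,w')\mapsto(2,w+1,w'-1)\quad(w'\geq1), & (2,w,0)\mapsto(0,w,0).
\end{array}
\]
Together they take $(1,w,i)$ to $(0,(m+1)w+i,0)$, so the new system simulates the old one from $(z_0,1,0,0)$. The images of the modified rules have $u=1$ and $w'=i$. Those of the four new rules have, in order, $u=1$ and $w'>m$; $u=2$ and $w=0$; $u=2$ and $w\geq1$; and $u=0$. Hence the new system is reversible, and its starting point lies in no image.

Rename this system $(D_i,v_i)_{1\leq i\leq m}$, with starting point $z_0\in\N^k$. Put $E_0=\{z_0\}$ and $E_i=D_i+v_i$. Choose distinct primes $p_1,\dots,p_k$, and let $\nu(N)$ be the vector of their exponents in $N\geq1$. Let $M=(p_1\cdots p_k)^e$, where $e$ exceeds the absolute value of every constant in the $D_i$, $E_i$ and $v_i$.

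Whether $\nu(N)$ lies in $D_i$ or in $E_i$ depends only on $N$ modulo $M$. It lies in neither if $M$ divides $N$, because each of these sets fixes the coordinate $u$. Let $\bar D_i,\bar E_i\subset\{1,\dots,M-1\}$ be the corresponding sets of residues. The $\bar D_i$ are pairwise disjoint, and so are $\bar E_0,\dots,\bar E_m$. Put $\rho_j=p\prod_lp_l^{v_{jl}}$, where $p$ is a further prime so large that all $\rho_j\geq1$. Then $\rho_jM$ is an integer, and so is $\rho_js$ for $s\in\bar D_j$.

The required system has states $A_1,\dots,A_m,B_0,\dots,B_m$ and rules
\[
\begin{array}{ll}
(B_i,a,b)\mapsto(B_i,a-M,b+M) & (a\geq M),\\
(B_i,s,b)\mapsto(A_j,\rho_js,b) & (s\in\bar E_i\cap\bar D_j),\\
(A_j,a,b)\mapsto(A_j,a+\rho_jM,b-M) & (b\geq M),\\
(A_j,a,0)\mapsto(B_j,a,0) & (j\neq1).
\end{array}
\]
It starts at $(B_0,N_0,0)$, where $N_0=\prod_lp_l^{z_{0l}}$. If $\nu(N)\in E_i\cap D_j$, the rules take $(B_i,N,0)$ to $(A_j,\rho_jN,0)$, and $\nu(\rho_jN)=\nu(N)+v_j$. So the run halts exactly when the simulated run uses rule~$1$.

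No rule decreases $a+b$. In state $A_j$, the images are $\{a\geq\rho_jM\}$ and the sets $\{a=\rho_js\}$ with $s<M$. Each $s$ occurs at most once, since it determines $i$. In state $B_i$, the images are $\{b\geq M\}$ and possibly $\{b=0\}$, and the latter does not occur for $i=0$. This proves the remaining claims.
\end{proof}

\section{Undecidability in dimension three}\label{space}

We first translate halting into inequalities for a function of two variables. We then enforce these inequalities by gradient constraints in three variables. In this section Lipschitz constants refer to the $\ell_1$ norm, and rectangles are closed rational boxes in $\R^2$.

\subsection{From counters to rectangles}

Fix a system as in Lemma~\ref{machine}, with initial configuration $(B_0,N_0,0)$. Give each state its own \emph{chart}, a translate of $[-1,2]\times[0,2]$, with distinct charts at distance at least $1$. We use local coordinates $(x,y)$ in each chart.

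Represent $\{c\}$ by $[4^{-c},2\cdot4^{-c}]$, and $[c,\infty)$ by $[0,2\cdot4^{-c}]$. This represents each guard by a rectangle in the chart of its state, and disjoint guards by disjoint rectangles. A rule that adds $(\alpha,\beta)$ to the counters becomes the map
\[
T_i:R_i\to R'_i,\qquad T_i(x,y)=(4^{-\alpha}x,4^{-\beta}y),
\]
from the rectangle of its guard onto that of its image.

In the chart of $A_1$, put
\[
R_0=[-1,0]\times[1,2],\qquad H=[0,2]\times[1,2].
\]
Let $R'_0$ be the rectangle of the initial configuration, and let $T_0:R_0\to R'_0$ be the bijection that is affine and increasing in each coordinate. The $R_i$ are pairwise disjoint, and so are the $R'_i$. The rectangle $H$ meets no $R_i$ other than $R_0$, with which it shares a side. Consider the conditions
\begin{equation}\label{planar}
\varphi\circ T_i\leq\varphi\ \text{ on each }R_i,\qquad
\varphi(x',y)-\varphi(x,y)\geq x'-x\ \text{ on $H$, for }x'\geq x.
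\end{equation}

\begin{lemma}\label{potential}
If the run halts, no function satisfies~(\ref{planar}). If it does not halt, some $10$-Lipschitz map $\varphi:\R^2\to[0,4]$ satisfies~(\ref{planar}).
\end{lemma}

\begin{proof}
The map $T_0$ sends $(0,1)$ to $(2\cdot4^{-N_0},1)$. The other $T_i$ then move this point through the points $(2\cdot4^{-a},4^{-b})$ for the successive configurations $(q,a,b)$ of the run. If the run halts, we arrive at a point $(x,1)\in H$ with $x>0$. The first condition gives $\varphi(x,1)\leq\varphi(0,1)$, which contradicts the second.

Suppose the run does not halt. Let $\theta$ be $1$ on $[1,2]$, zero outside $[3/4,3]$, and affine on the two intervals in between. In the chart of $q$ define
\[
\psi(x,y)=\sum_{(q,a,b)\text{ on the run}}\theta(4^ax)\,\theta(4^by),\qquad
\varphi(x,y)=\max(x,0)\,y\,(1-\psi(x,y)).
\]
At most one term of the sum is non-zero at any point, so $0\leq\psi\leq1$. Since $|t\theta'(t)|\leq4$, we have $|x\,\partial_x\psi|\leq4$ and $|y\,\partial_y\psi|\leq4$. Hence $\varphi$ is continuous, with both partial derivatives bounded by $10$. It is therefore $10$-Lipschitz on the union of the charts. Extend it to $\R^2$ and truncate it to $[0,4]$.

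On $R_i$ with $i\neq0$, only configurations in the guard of rule $i$ contribute to $\psi$. Their successors are on the run, so $\psi\circ T_i\geq\psi$. Also $T_i$ multiplies $xy$ by $4^{-\alpha-\beta}\leq1$. Thus $\varphi\circ T_i\leq\varphi$. On $R_0$ and on $R'_0$ we have $\varphi=0$. Finally, only halting configurations could contribute to $\psi$ on $H$. So $\varphi=xy$ there, and $\partial_x\varphi=y\geq1$.
\end{proof}

\subsection{From rectangles to gradient constraints}

Consider a list of pairwise disjoint rectangles, called \emph{tokens}. A \emph{move} replaces one token $R$ by an adjacent rectangle $R'$, such that $R\cap R'$ is a full side of both and $R'$ is disjoint from the other tokens. The move carries $R$ onto $R'$ by the map that is affine and increasing in each coordinate. The reverse of a move is a move.

\begin{lemma}\label{moves}
One can compute a non-empty sequence of moves that takes the list $(R_i)$ to the list $(R'_i)$. It carries $R_i$ onto $R'_i$ by $T_i$.
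\end{lemma}

\begin{proof}
Choose a square grid that contains all sides of the rectangles, with mesh much smaller than the distances within each list. Two moves turn a token into the grid square just outside its upper right corner. The tokens are now isolated grid squares, so each can be walked around the others, one square at a time. Bring them in this way to fixed, widely spaced squares away from both lists. Do the same for the second list and reverse those moves. The composite map is $T_i$, because only one bijection $R_i\to R'_i$ is affine and increasing in each coordinate.
\end{proof}

\begin{theorem}\label{undecidable}
For every $n\geq3$, consistency of solid rational pairs $(\bot,g)$ on $\R^n$ is $\Pi^0_1$-complete.
\end{theorem}

\begin{proof}
By Proposition~\ref{pi1} it remains to prove hardness. It suffices to take $n=3$, since we can multiply all boxes by $(0,1)^{n-3}$ and all polytopes by $[-1,1]^{n-3}$.

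Let there be $t$ moves in Lemma~\ref{moves}, and put $z_*=2t+1$. Translate the plane so that $H$ and all positions of the tokens lie in $[1,W]^2$. We list closed boxes $Q\subset\R^3$ with disjoint interiors. Each has a vector $v_Q$ and a number $r_Q$, standing for the constraint
\begin{equation}\label{directional}
h(w+sv_Q)\leq h(w)+sr_Q\qquad(s\geq0,\ \ w,\,w+sv_Q\in Q).
\end{equation}
We take $r_Q=0$ except in (iv).
\begin{enumerate}[label=(\roman*)]
\item For $0\leq j\leq t$ and each token $R$ present after $j$ moves, take $R\times[2j,2j+1]$ with vector $(0,0,1)$.
\item For $1\leq j\leq t$, take $R\times[2j-1,2j]$ with vector $(0,0,1)$ for each token $R$ that stays in place during move $j$. If the move takes $R$ to $R'$ parallel to the $x$-axis, take $R\times[2j-1,2j]$ with vector $(\pm d,0,1)$ and $R'\times[2j-1,2j]$ with vector $(\pm d',0,1)$. Here $d,d'$ are the widths of $R,R'$, and the sign is the direction of the move. Moves parallel to the $y$-axis are treated in the same way.
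\item Take five boxes with $y\in[0,W]$, whose vectors have $y$-component zero:
\[
\begin{array}{c|ccccc}
x & [0,W] & [-W,0] & [-W,0] & [-W,0] & [0,W]\\
z & [z_*,z_*+W] & [z_*,z_*+W] & [0,z_*] & [-W,0] & [-W,0]\\
(v_x,v_z) & (-1,1) & (-1,-1) & (0,-1) & (1,-1) & (1,1)
\end{array}
\]
\item Take $H\times[0,1/2]$ with $v_Q=(-1,0,0)$ and $r_Q=-1$.
\end{enumerate}

For a move in (ii), let $\zeta$ be the piecewise affine coordinate along the move that runs from $0$ to $1$ on $R$ and from $1$ to $2$ on $R'$. Both vectors increase $\zeta$ and $z$ at the same rate. Following them through the layer therefore performs the move. Consequently, the vectors in (i) and (ii) lead from $(w,0)$ to $(T_iw,z_*)$ for each $w\in R_i$. Those in (iii) lead from $(w,z_*)$ back to $(w,0)$ for each $w\in[1,W]^2$. So if $h$ satisfies~(\ref{directional}) on all the boxes, then $\varphi=h(\cdot,\cdot,0)$ satisfies~(\ref{planar}), and the run does not halt.

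Conversely, suppose the run does not halt, and take $\varphi$ from Lemma~\ref{potential}. Let the $i$-th token carry the function $\varphi|_{R_i}$ along its moves. Define $h$ on the boxes as follows.
\begin{itemize}
\item On a box with vector $(0,0,1)$ below height $z_*-1$, let $h$ be the function carried by its token, independent of $z$.
\item For a moving token, write the function it carries before move $j$ as $\vartheta(\zeta,\eta)$, where $\eta$ is the coordinate across the move. On its two boxes put
\[
h=\vartheta\bigl(\min(1,\max(0,\zeta-z+2j-1)),\eta\bigr).
\]
\item On $R'_i\times[z_*-1,z_*]$, interpolate linearly in $z$ from $\varphi\circ T_i^{-1}$ to $\varphi$. This is non-increasing in $z$ by~(\ref{planar}).
\item On the boxes in (iii), put $h=\varphi(|x|+\operatorname{dist}(z,[0,z_*]),y)$.
\item On the box in (iv), put $h=\varphi(x,y)$.
\end{itemize}
These definitions satisfy~(\ref{directional}). They agree where boxes meet, because a layer of type (ii) touches the adjacent layers only over the tokens of those layers. The values lie in $[0,4]$, and on each box $h$ has a Lipschitz constant computable from the construction.

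If two boxes intersect, then any point of the first and any point of the second have a common point of the boxes coordinatewise between them. If two boxes are disjoint, their distance is a positive rational. Hence we can compute an integer $K\geq2$, without knowing whether the run halts, such that $h$ is $K$-Lipschitz on the union of the boxes. Extend $h$ to $\R^3$ with the same constant.

Let $O$ be an open box containing all the $Q$, and put
\[
g=[-K,K]^3\chi_O\ \sqcup\ \bigsqcup_Q\{p\in[-K,K]^3:p\cdot v_Q\leq r_Q\}\,\chi_{Q^\circ}.
\]
The pair $(\bot,g)$ is solid. If the run does not halt, the map just constructed is a witness. Any witness is continuous on $O$, so it satisfies~(\ref{directional}) on the closed boxes. Therefore the pair is consistent exactly when the run does not halt.
\end{proof}

The piecewise linear witnesses of the hyper-rectangular case thus have no analogue for polytopes.

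\begin{corollary}
For $n\geq3$, some consistent solid rational pair has no semialgebraic witness.
\end{corollary}

\begin{proof}
The existence of a semialgebraic witness of a given description size is a first-order statement over $\R$. If every consistent solid pair had such a witness, consistency of solid pairs would be recursively enumerable.
\end{proof}

\section{Decidability in the plane}\label{plane}

\begin{theorem}\label{decidable}
Consistency of solid rational pairs on $\R^2$ is decidable.
\end{theorem}

Fix such a pair. Each constant chosen below has to satisfy first-order conditions on finitely many rational objects, so it can be computed by search.

\subsection{Paths and turns}

Extend the sides of all boxes to lines. A \emph{cell} is a closed rectangle $c$ of the resulting grid whose interior lies in $\dom g$. On that interior, $f$ has a constant value $[l_c,u_c]$, possibly with infinite ends, and $g$ has a constant value $P_c$. Write $\sigma_c$ for the support function of $P_c$.

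Glue two cells along a common side whenever the relative interior of that side lies in $\dom g$. Edges and vertices refer to the resulting complex, and $\Gamma$ denotes the union of its edges. An edge belongs to at most two cells. The projection of the complex to $\R^2$ is one-to-one over $\dom g$. A \emph{solution} is a map $h:\Gamma\to\R$ with
\[
h(y)-h(x)\leq\sigma_c(y-x),\qquad l_c\leq h(x)\leq u_c\qquad(x,y\in\partial c).
\]

\begin{lemma}\label{skeleton}
The pair is consistent if and only if there is a solution.
\end{lemma}

\begin{proof}
A witness extends continuously from the interiors of the cells to the complex, and this gives a solution. Conversely, extend a solution to each cell by $h(y)=\min_{x\in\partial c}(h(x)+\sigma_c(y-x))$. The extension has gradient in $P_c$ almost everywhere. If $0\in P_c$, truncate it to $[l_c,u_c]$. If $0\notin P_c$, it is monotone in some direction, so its values already lie between boundary values. The result satisfies~(\ref{constraints}) on $\dom g$. Elsewhere choose any $h(x)\in f(x)$.
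\end{proof}

A \emph{step} is a triple $(x,c,y)$ with $x,y\in\partial c$. We view it as the segment $[x,y]$ and give it the \emph{cost} $\sigma_c(y-x)$. A \emph{path} is a finite sequence of consecutive steps. Its \emph{points} are the ends of its steps, and its cost is the sum of their costs.

A step contained in an edge is a \emph{slide}. A step is \emph{rigid} if it joins the relative interiors of two different edges and points along the outer normal of a side of $P_c$. Its \emph{type} consists of the cell, the two edges in order, and the normal. There are finitely many types. All other steps are \emph{free}. Note that $\sigma_c$ is linear on the cone between two consecutive normals.

A \emph{turn} is a path of rigid steps $(y_i,c_i,y_{i+1})$, $0\leq i<r$, such that $y_0$ and $y_r$ lie on the same edge and $c_i\neq c_{i+1}$ for all $i$ modulo $r$. Its \emph{gate} is the open interval between $y_0$ and $y_r$. Its type $\tau$ is the sequence of the types of its steps.

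For fixed $\tau$, the points and the cost are affine functions of $y_0$. Write $y_r=T_\tau(y_0)$, and write $\kappa_\tau(y_0)$ for the cost. The slope $\lambda_\tau$ of $T_\tau$ is positive, since parallel steps keep their left-to-right order. The type is \emph{contracting} if $\lambda_\tau<1$ and \emph{expanding} if $\lambda_\tau>1$. Let $I_\tau$ be the closure of the interval of possible starting points. By continuity, every point of $I_\tau$ starts a path with the same cells and the same affine formulas.

We call $\tau$ \emph{critical} if $\lambda_\tau\neq1$, the fixed point $z_\tau$ of $T_\tau$ lies in $I_\tau$, and $\kappa_\tau(z_\tau)=0$. The path from $z_\tau$ is then a closed path $C_\tau$ of cost zero. For example, a \emph{vertex turn} consists of four steps that cut the four corners at a vertex $v$. Its type is critical whenever $\lambda_\tau\neq1$, and $C_\tau$ is then the single point $v$.

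\subsection{Violations}

Let $m\geq4$ be an integer, to be chosen later. Let $\mathcal T$ be the finite set of critical types with at most $m$ steps. Let $Z$ consist of the vertices and the points of the paths $C_\tau$, $\tau\in\mathcal T$. A map $\xi:Z\to\R$ is \emph{admissible} if its increment along each step of each such $C_\tau$ equals the cost of that step. For $\tau\in\mathcal T$ define the affine function
\[
\alpha_\tau(x)=\xi(z_\tau)+\frac{\kappa_\tau(x)}{\lambda_\tau-1}.
\]
An admissible $\xi$ determines two finite lists of affine functions, each defined on a point or a closed interval of an edge.
\begin{itemize}
\item The \emph{upper bounds} are the finite $u_c$ on the edges of $c$, the values $\xi(z)$ at the points $z\in Z$, and $\alpha_\tau$ on $T_\tau[I_\tau]$ for expanding $\tau\in\mathcal T$.
\item The \emph{lower bounds} are the finite $l_c$ on the edges of $c$, the values $\xi(z)$ at the points $z\in Z$, and $\alpha_\tau$ on $I_\tau$ for contracting $\tau\in\mathcal T$.
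\end{itemize}
The domains of these functions do not depend on $\xi$.

An \emph{open} path is a path from $x$ to $y$, possibly with no steps, together with an upper bound $U$ defined at $x$ and a lower bound $L$ defined at $y$. Its \emph{weight} is $U(x)+\text{cost}-L(y)$. The weight of a closed path, read cyclically, is its cost. A \emph{violation} is an open or closed path of negative weight.

These notions are symmetric under \emph{time reversal}. This reverses paths, negates $P_c$, $\xi$ and the bounds, and exchanges contracting with expanding types.

\begin{lemma}\label{violations}
There is a solution if and only if some admissible $\xi$ has no violation.
\end{lemma}

\begin{proof}
Let $h$ be a solution and put $\xi=h|_Z$. Along $C_\tau$ the increments of $h$ are at most the costs, and both sum to zero. So $\xi$ is admissible. If $\tau\in\mathcal T$ is contracting, then $T_\tau$ maps $I_\tau$ into itself and $\kappa_\tau\circ T_\tau=\lambda_\tau\kappa_\tau$. Summing $h(T_\tau x)-h(x)\leq\kappa_\tau(x)$ along an orbit gives $h\geq\alpha_\tau$ on $I_\tau$. The expanding case is symmetric. Thus $h$ respects all the bounds, and there is no violation.

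Conversely, let $h(y)$ be the infimum of $U(x)+\text{cost}$ over all paths that end at $y$ and start in the domain of an upper bound $U$. Every point is joined to a vertex in both directions. So if there is no violation, $h$ is finite and is a solution.
\end{proof}

\begin{proposition}\label{bounded}
One can compute $m$ and $N$ such that every admissible $\xi$ that has a violation has one with at most $N$ steps.
\end{proposition}

Theorem~\ref{decidable} follows from this proposition and Lemmas~\ref{skeleton} and~\ref{violations}. Indeed, the statement that some admissible $\xi$ has no violation with at most $N$ steps is a first-order sentence over $\R$.

\subsection{Minimal violations}

Fix an admissible $\xi$. A violation is \emph{minimal} if it has the least possible number of steps and, subject to this, is open if possible. We consider only minimal violations with at least three steps. In a closed path all points and steps are called \emph{inner}. In an open path, the inner points and steps are all those except the first and the last.

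\begin{lemma}\label{simple}
In a minimal violation, no step has length zero, no inner point lies in $Z$, and distinct steps in the same cell are disjoint.
\end{lemma}

\begin{proof}
A step of length zero can be deleted. Cutting at an inner point $z\in Z$, with $\xi(z)$ as both bounds, preserves the total weight. It splits an open path into two shorter ones, and it turns a closed path into an open one. Both outcomes contradict minimality. If two steps $(x,c,y)$ and $(x',c,y')$ meet, then subadditivity at a common point gives
\begin{equation}\label{swap}
\sigma_c(y'-x)+\sigma_c(y-x')\leq\sigma_c(y-x)+\sigma_c(y'-x').
\end{equation}
Exchanging their end points splits the path into two paths with fewer steps, one of which is a violation.
\end{proof}

In particular, consecutive steps lie in different cells. The two steps at an inner point therefore use both cells of its edge, and that point lies on no other step.

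\begin{lemma}\label{onefree}
If there is a minimal violation, then there is one with at most one free inner step.
\end{lemma}

\begin{proof}
Take one with the fewest free inner steps, and suppose it has two, with only rigid steps between them. The points between these two steps can be moved along their edges, with one degree of freedom, so that the rigid steps keep their types. The weight is affine in the parameter until a point reaches a vertex, a slide shrinks to a point, or a free step becomes rigid. Move in a direction in which the weight does not increase. The first two events contradict Lemma~\ref{simple}, and the third contradicts our choice.
\end{proof}

From now on $\gamma$ is a minimal violation with at most one free inner step. We state the next three lemmas for contracting turns. They also hold for expanding turns, by time reversal. In a closed path, the points \emph{later} than a turn are all the points outside it.

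\begin{lemma}\label{confine}
Let $y_0,\dots,y_r$ be a turn of inner steps of $\gamma$, of contracting critical type $\tau$. Let $z_0,\dots,z_r=z_0$ be the points of $C_\tau$, and let $J_i$ be the open interval between $z_i$ and $y_i$. Follow $\gamma$ from $y_r$, stopping when it reaches a point of the gate. Each step lies in some $c_i$ and starts in $J_i\cup J_{i+1}$. Either it ends in $J_i\cup J_{i+1}$, or it meets $[z_i,z_{i+1}]$, in which case we also stop.
\end{lemma}

\begin{proof}
The part of $c_i$ strictly between $[z_i,z_{i+1}]$ and $[y_i,y_{i+1}]$ is a union of parallel chords, and it meets $\partial c_i$ in $J_i\cup J_{i+1}$. By Lemma~\ref{simple}, a later step in $c_i$ cannot meet $[y_i,y_{i+1}]$. This gives the alternative for each step.

It remains to see that the next step is again of the stated form. The point $y_r$ lies in $J_0$ and is followed by a step in $c_0$. A point of $J_i$ with $0<i<r$ is followed by a step in $c_{i-1}$ or $c_i$. A later point of $J_0$ outside the gate differs from $y_r$, so it lies in $J_r\subset J_0$. It is followed by a step in $c_{r-1}$ or $c_0$.
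\end{proof}

The first pumping argument shows that an open violation cannot end inside a tight spiral.

\begin{lemma}\label{deep}
There is a computable $\delta>0$, independent of $\xi$, with the following property. Suppose $\gamma$ is open and contains a turn $y_0,\dots,y_r$ of inner steps, of contracting type $\tau\in\mathcal T$, with $|y_0-z_\tau|\leq\delta$. Then some later point of $\gamma$ lies in the gate of this turn.
\end{lemma}

\begin{proof}
Suppose not, and apply Lemma~\ref{confine}. Assume first that we stop at a step $(w,c_i,w')$ that meets $[z_i,z_{i+1}]$. Consider the two open paths
\[
\gamma_1=(\dots,w,z_{i+1}),\qquad\gamma_2=(z_i,w',\dots),
\]
with the bounds $\xi(z_{i+1})$ and $\xi(z_i)$ at their new ends. By~(\ref{swap}) and admissibility, their total weight is at most that of $\gamma$. Since $\gamma_2$ is shorter than $\gamma$, the path $\gamma_1$ is a violation. It is no longer than $\gamma$, so we may replace $\gamma$ by $\gamma_1$.

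In either case, every point $w$ of the tail from $y_r$ now lies in an interval $[z_i,y_i]$ assigned to it by Lemma~\ref{confine}. Write $\lambda=\lambda_\tau$. For $0\leq s\leq1/\lambda$, form a new tail by replacing each $w$ with $z_i+s(w-z_i)$. If $\delta$ is small enough, the following hold.
\begin{itemize}
\item The new points stay on their edges.
\item The last point stays in the domain of the lower bound $L$ of $\gamma$. This is because the ends of these domains form a fixed finite set.
\item Each step has cost $\sigma_{c_i}(d+sd')$, where $d$ is $0$ or $\pm(z_{i+1}-z_i)$ and $|d'|=O(\delta)$. This cost is affine in $s$, since $\sigma_{c_i}$ is piecewise linear.
\end{itemize}
So the cost of the new tail, minus the value of $L$ at its end, is an affine function $V(s)$. The new tail starts at $y_0$ for $s=1/\lambda$ and at $z_\tau$ for $s=0$.

Let $A$ be the initial upper bound of $\gamma$ plus its cost up to $y_0$. The three numbers
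\[
A+V(1/\lambda),\qquad A-\alpha_\tau(y_0),\qquad\xi(z_\tau)+V(0)
\]
are weights of open paths shorter than $\gamma$, so they are non-negative. Multiply them by $\lambda$, $1-\lambda$ and $1-\lambda$ respectively, and add. The sum is $A+\kappa_\tau(y_0)+V(1)$, which is the weight of $\gamma$. This is a contradiction.
\end{proof}

The second pumping argument shows that $\gamma$ cannot spiral deep towards a vertex and then come out again. Let $\ell$ be the length of the shortest edge. Let $\Lambda\geq2$ bound the ratio of the distances from the vertex of any two points of a vertex turn, and put $\rho=\ell/(3\Lambda^2)$. Call a rigid step \emph{short} if its length is at most $\rho$, and \emph{long} otherwise.

A short step cuts a corner of its cell, and both its ends are within $\rho$ of that corner. Consecutive short steps of $\gamma$ therefore wind around one vertex in one direction. Two steps of $\gamma$ that cut the same corner are disjoint, so their ends occur in the same order on both edges. It follows that consecutive turns of short steps are all contracting or all expanding.

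\begin{lemma}\label{spiral}
There is a computable $k_0$, independent of $m$ and $\xi$, with the following property. Suppose $\gamma$ contains $k\geq k_0$ consecutive contracting vertex turns of short inner steps. Then no later point lies in the gate of the first of them, $\gamma$ is open, and no later step is long.
\end{lemma}

\begin{proof}
Let $v$ be the vertex and $y_0,\dots,y_{4k}$ the points of the turns. Let $G_i$ be the open interval between $y_{i+4}$ and $y_i$. If no later point lies in $G_0$, Lemma~\ref{confine} keeps the rest of $\gamma$ inside the four triangles cut off by the first turn. It then cannot return to $y_0$ or make a long step. So it suffices to derive a contradiction from a later point in $G_0$.

\emph{The outgoing spiral.} By Lemma~\ref{confine} for the last turn, $\gamma$ must first reach $G_{4k-4}$, by a step in the cell of $[y_{4k-4},y_{4k-3}]$. A slide occurs on the way, since otherwise $\gamma$ would keep winding in the same direction inside that turn. This slide is the only free inner step.

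A step from $G_i$ in the cell of $[y_{i-1},y_i]$ stays between that step and $[y_{i+3},y_{i+4}]$. If it is rigid, it ends in $G_{i-1}$. Since $\gamma$ goes on to reach $G_0$, it therefore passes by rigid inner steps through points $y'_i\in G_i$, for $i=4k-4,\dots,1$. Put $t_j=|y_{4j}-v|$ and $t'_j=|y'_{4j}-v|$. Then
\begin{equation}\label{interlace}
t_{j+1}<t'_j<t_j\qquad(1\leq j\leq k-1).
\end{equation}

\emph{Sorting the turns.} Identify the points of the edge through $y_0$ with their distances $t$ from $v$. For a vertex type $\tau$ starting on this edge, write $\alpha_\tau(t)=\xi(v)+a_\tau t$. A turn of type $\tau$ from $t$ costs $a_\tau(\lambda_\tau-1)t$. Performing $\tau$ and then $\tau'$ leads to the same point as the opposite order, and the first cost minus the second is
\[
t\,(1-\lambda_\tau)(1-\lambda_{\tau'})(a_{\tau'}-a_\tau).
\]
We may thus sort the incoming turns from $t_1$ to $t_k$ by decreasing $a_\tau$, with equal types adjacent, without increasing the weight. Sort the outgoing turns from $t'_{k-1}$ to $t'_1$ in the same way. All their points stay within $\Lambda\rho$ of $v$, and the result is again a minimal violation.

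The inequalities $t'_1<t_1$ and $t_k<t'_{k-1}$ are unchanged. By Lemma~\ref{simple} they propagate around $v$ from cell to cell, so~(\ref{interlace}) still holds. In particular $1/\Lambda<t'_j/t_j<1$.

The ratios $t_{j+1}/t_j$ and $t'_{j+1}/t'_j$ now change value only a bounded number of times, and they range over a fixed finite set. If they equal $\lambda$ and $\mu$ for $s$ consecutive indices, then $1/\Lambda<(\mu/\lambda)^s<\Lambda$. For a computable $k_0$, this forces $\lambda=\mu$ at some index $j$.

\emph{Removing two turns.} We have found an incoming turn of type $\tau$ from $t_j$ to $\lambda t_j$, and an outgoing turn of type $\tau'$ from $\lambda t'_j$ to $t'_j$. Let $B$ be the cost of the part of $\gamma$ between them. Let $A$ be the weight of $\gamma$ minus $B$ and minus the costs of the two turns.

Delete the two turns and scale the part between them about $v$ by $1/\lambda$. Its points stay on their edges because $\Lambda^2\rho<\ell$. This gives a shorter path, so
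\[
A+B/\lambda\geq0.
\]
Alternatively, delete the two turns and everything between them, using the lower bound $\alpha_\tau$ at $t_j$ and the upper bound $\alpha_{\tau'}$ at $t'_j$. This leaves one or two shorter open paths, so
\[
A-a_\tau t_j+a_{\tau'}t'_j\geq0.
\]
Multiplying these inequalities by $\lambda$ and $1-\lambda$ and adding gives
\[
A+a_\tau(\lambda-1)t_j+B+a_{\tau'}(1-\lambda)t'_j\geq0.
\]
The left side is the weight of $\gamma$, a contradiction.
\end{proof}

\subsection{Bounding the number of steps}

\begin{proof}[Proof of Proposition~\ref{bounded}]
Apart from at most three steps, $\gamma$ consists of at most two blocks of consecutive rigid inner steps. It suffices to bound the length of a block. Call the ends of the excluded steps \emph{exceptional}; there are at most six such points.

\emph{Parallel long steps.} Consider two long steps of $\gamma$ of the same type, in a cell $c$, going from an edge $e$ to an edge $e'$. Suppose their starting points are within $\eta$ of each other. We claim that, for a computable $\eta>0$, every rigid step of $\gamma$ lying between them in $c$ has the same type.

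If such a step goes from $e$ to $e'$, its direction is within $O(\eta/\rho)$ of theirs. As there are finitely many normals, the directions are equal when $\eta$ is small.

Suppose it goes from $y'\in e'$ to $x'\in e$, and let $(x,c,y)$ be one of the two given steps. Exchanging end points splits $\gamma$ into two shorter paths, and changes the total weight by
\[
\sigma_c(x'-x)+\sigma_c(y-y')-\sigma_c(y-x)-\sigma_c(x'-y').
\]
This expression is unchanged when $P_c$ is translated. Since the pair is solid, we may therefore assume that $P_c$ contains a disc of radius $\varrho>0$ about the origin. The expression is then at most $O(\eta)-\varrho\rho$. This is negative for small $\eta$, which contradicts minimality and proves the claim.

Partition each edge into half-open intervals of length at most $\eta$, with the exceptional points among the division points. The \emph{letter} of a long step is its type together with the interval in which it starts. The number of letters has a computable bound $S$. Neither $S$ nor $k_0$ depends on $m$, and we now set
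\[
m=4k_0(S+1).
\]

\emph{Turns with empty gates.} Consider the part of a block strictly between its first and last long steps. By Lemma~\ref{spiral} and its time reversal, any $4k_0$ consecutive steps there include a long one. Cut this part into windows of $m$ steps, leaving a remainder of fewer than $m$. Each window contains two long steps with the same letter.

Take two successive occurrences of that letter, starting at $y_0$ and $y_r$, in the cell $c$. The path from $y_0$ to $y_r$ is a turn with fewer than $m$ steps. A point of $\gamma$ in its gate is not exceptional, so both its steps are rigid. One of them lies in $c$, between the two given steps. By the claim, this step leaves the point and has the same letter. Hence $\gamma$ can cross the gate only into $c$, and the turn itself does not meet the gate. The turn and its gate thus form a simple closed polygon.

Let $D$ be the component of its complement that borders the gate from the side of $c$, and let $D'$ be the other component. The step leaving $y_r$ enters $D$, and the step arriving at $y_0$ comes from $D'$. By Lemma~\ref{simple}, the rest of $\gamma$ can meet the polygon only by crossing the gate, and such a crossing leads from $D'$ to $D$. So $\gamma$ stays in $D$ after $y_r$ and in $D'$ before $y_0$. It follows that $\gamma$ is open and has no point in the gate.

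The gates obtained from different windows are therefore disjoint. If there are many windows, one gate is shorter than a prescribed $\delta_1>0$. Let $\tau$ be the type of its turn. The gate has length $|T_\tau(y_0)-y_0|>0$, and there are finitely many types with at most $m$ steps. For a computable $\delta_1$, it follows that $\lambda_\tau\neq1$, that $z_\tau\in I_\tau$, and that $y_0$ and $y_r$ are within $\delta$ of $z_\tau$. There are three cases.
\begin{itemize}
\item If $\kappa_\tau(z_\tau)<0$, the closed path from $z_\tau$ is a violation with at most $m$ steps, and we are done.
\item If $\kappa_\tau(z_\tau)>0$, then for small $\delta_1$ the turn costs more than a slide across its gate. Replacing the turn by this slide contradicts minimality.
\item If $\kappa_\tau(z_\tau)=0$, then $\tau\in\mathcal T$. This contradicts Lemma~\ref{deep} or its time reversal.
\end{itemize}
So we may assume that the number of windows is at most the total length of $\Gamma$ divided by $\delta_1$.

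\emph{The ends of a block.} It remains to bound the runs of short steps at the two ends of a block, or the whole block if it has no long step. Suppose such a run contains $k\geq k_0$ consecutive turns around $v$. By time reversal we may assume they are contracting. Apply Lemma~\ref{spiral} to the last $k_0$ of them, and then Lemma~\ref{deep} to the first of those. That turn must start at distance greater than $\delta$ from $v$. Its distance is at most $\rho\lambda_*^{k-k_0}$, where $\lambda_*<1$ is the largest slope of a contracting vertex type. This bounds $k$.

All the bounds are computable and independent of $\xi$.
\end{proof}

Theorem~\ref{main} now follows from Proposition~\ref{pi1}, Theorems~\ref{undecidable} and~\ref{decidable}, and the one-dimensional case~\cite{EL04}.

\section{An effective basis in every dimension}\label{effective}

Theorem~\ref{undecidable} concerns the rational basis. We now show that a different basis avoids the obstruction.

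A \emph{description} $\Delta$ is a finite list of rational open boxes. Each box carries either two rational numbers $r^-,r^+$, or finitely many rational inequalities $p\cdot v_k\leq r_k$ whose vectors $v_k$ positively span $\R^n$. For a real $\epsilon$, form $\Delta^\epsilon$ as follows. Move every face of every box inwards by $\epsilon$, and use the interval $[r^--\epsilon,r^++\epsilon]$ or the polytope $\{p:p\cdot v_k\leq r_k+\epsilon\text{ for all }k\}$.

Witnesses for $\Delta^\epsilon$ are defined by~(\ref{constraints}). An empty box imposes no condition, and an empty value on a non-empty box is inconsistent. A witness for $\Delta^\epsilon$ is a witness for $\Delta^{\epsilon'}$ whenever $\epsilon<\epsilon'$.

\begin{lemma}\label{smooth}
If $\epsilon<\epsilon'$ and $\Delta^\epsilon$ is consistent, then $\Delta^{\epsilon'}$ has a witness that is a polynomial with rational coefficients.
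\end{lemma}

\begin{proof}
Take a witness for $\Delta^\epsilon$. It is Lipschitz on each box that carries a polytope, and we may choose it piecewise constant outside these boxes. So it is bounded and measurable. Convolve it with a smooth probability density supported within distance less than $\epsilon'-\epsilon$ of the origin. By convexity, on the closures of the boxes of $\Delta^{\epsilon'}$ the result has its values and gradients in the intervals and polytopes of $\Delta^\epsilon$. A sufficiently close $C^1$ approximation by a rational polynomial is then a witness for $\Delta^{\epsilon'}$.
\end{proof}

\begin{theorem}\label{basis}
There is a computable transcendental number $\epsilon_0$ such that consistency of $\Delta^{\epsilon_0}$ is decidable, uniformly in $n$ and $\Delta$. The consistent pairs $\Delta^{\epsilon_0}$ form a basis of the domain of consistent pairs. On this basis the order, the way-below relation and boundedness of finite sets are decidable.
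\end{theorem}

\begin{proof}
Enumerate all descriptions and all real algebraic numbers. We construct nested rational intervals $[s_j,t_j]$. Given $[s_j,t_j]$ and the $j$-th description $\Delta$, choose rationals $s_j<s<t<t_j$.

Search in parallel for a proof that $\Delta^s$ is inconsistent, as in Proposition~\ref{pi1}, and for a rational polynomial witness for $\Delta^t$. By Lemma~\ref{smooth}, one of the searches succeeds. In the first case $\Delta^\epsilon$ is inconsistent for all $\epsilon\in[s_j,s]$. In the second it is consistent for all $\epsilon\in[t,t_j]$. Inside the interval so obtained, choose $[s_{j+1},t_{j+1}]$ of length less than $2^{-j}$ and avoiding the $j$-th algebraic number.

The common point $\epsilon_0$ of these intervals is computable and transcendental. Stage $j$ decides the consistency of the $j$-th description at $\epsilon_0$.

The shifted parameters range over dense subsets of $\R$, so the step functions $\Delta^{\epsilon_0}$ form a basis of the product of the two function spaces. The consistent ones then form a basis of the sub-domain of consistent pairs, which is a lower set. Finitely many of them are bounded there exactly when the concatenation of their descriptions is consistent.

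The order is pointwise. A step function is way below $g$ exactly when, for each of its single steps $b\chi_O$, the value $g(x)$ lies in the interior of $b$ for every $x$ in the closure of $O$. Both relations are thus first-order conditions on $\epsilon_0$. They are decidable, because the sign of a rational polynomial at a computable transcendental number is decidable.
\end{proof}

\section{Consistency in the dual domain}\label{dual}

We return to the semantics of Dual PCF~\cite{DEG23}. Dual numbers are interpreted in $\mathbb{DR}=\mathbb{IR}\times\mathbb{IR}$, with elements written $a+\varepsilon a'$. A rational step function $F:\mathbb{DR}^n\to\mathbb{DR}$ is a finite join of functions $(a+\varepsilon a')\chi_{O\times V}$. Here $O$ and $V$ are rational open boxes that must contain the standard and the infinitesimal parts of the arguments, and $a,a'$ are rational intervals or $\bot$.

For a locally Lipschitz map $h$, the directional derivative of~\cite{DEG23} is $Lh(x,v)=\{p\cdot v:p\in\partial h(x)\}$. Say that $h$ \emph{realises} $F$ if
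\[
F(x+\varepsilon v)\sqsubseteq h(x)+\varepsilon\,Lh(x,v)\qquad(x,v\in\R^n).
\]

\begin{corollary}
It is undecidable whether a rational step function $F:\mathbb{DR}^3\to\mathbb{DR}$ is realised by a locally Lipschitz map.
\end{corollary}

\begin{proof}
Use the boxes $Q$ and the constant $K$ from the proof of Theorem~\ref{undecidable}. Let $q=(K,K,K)$ and $V_Q=v_Q+(-1,0)^3$. For a sufficiently large computable $C$, put
\[
F=\bigsqcup_Q\bigl(\bot+\varepsilon\,[-C,\ r_Q+q\cdot v_Q]\bigr)\chi_{Q^\circ\times V_Q}.
\]
If the run does not halt, let $h$ be the $K$-Lipschitz witness constructed there. The subgradients $p$ of $h(x)+q\cdot x$ lie in $[0,2K]^3$. On $Q^\circ$ they therefore satisfy $-C\leq p\cdot v\leq p\cdot v_Q\leq r_Q+q\cdot v_Q$ for all $v\in V_Q$. So this map realises $F$.

Conversely, suppose $h'$ realises $F$. Letting $v$ tend to $v_Q$ shows that $h'(x)-q\cdot x$ satisfies~(\ref{directional}) on every $Q$. Hence the run does not halt.
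\end{proof}

In~\cite{DEG23}, local consistency of a first-order function is characterised by a family of ternary logical relations, indexed by positive rationals $r$. For a rational step function, the set of real $r$ at which the relation fails is effectively semialgebraic, so this condition is decidable. The corollary shows that neither this test nor any decidable refinement of it characterises realisability.

\section{Conclusions and future work}

For solid pairs, we have determined the dimensions in which function and derivative information can be tested for consistency. In particular, the algorithm for hyper-rectangles in~\cite{ELP13} cannot be extended to polytopes in all dimensions. A data type for the full Clarke subgradient is still available, at the price of leaving the rational basis.

Two questions remain. The first is whether Theorem~\ref{decidable} holds for pairs that are not solid. Solidity is what excludes long, close steps in opposite directions. A polygon that degenerates to a segment permits them, and the paths can then follow an unoriented line field, to which our Jordan curve argument does not apply. The second question is the complexity of the planar problem, since we have made no attempt to optimise the bound in Proposition~\ref{bounded}.

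\end{document}
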